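\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MSA}{MSA}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Central limit theorem for minimal spanning acycles]{A Short Proof of the Central Limit Theorem for Euclidean Minimal Spanning Acycles}
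\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorem of Skraba and Yogeshwaran for the weight of the minimal spanning acycle, and for the sums of birth times and lifetimes, in the Poisson--Delaunay complex of a cube. Each statistic is a signed sum of integrated \v{C}ech Betti numbers and sums over empty balls, and both kinds of term stabilize for elementary reasons. The original statement needs a correction, because flat faces at the boundary have very large weights. If faces centred outside the cube are omitted, it holds for all the weight functions originally allowed. We also determine exactly when it holds with no face omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a stationary Poisson process of intensity $\lambda>0$ on $\R^d$, $d\ge2$. Write $W_n$ for the cube of volume $n$ centred at the origin, and put $\cP_n=\cP\cap W_n$. The length of the minimal spanning tree on $\cP_n$ is asymptotically normal, as was shown by Alexander \cite{Al} in the plane and by Kesten and Lee \cite{KL} in every dimension. Skraba and Yogeshwaran \cite{SY} gave a central limit theorem (CLT) for the higher-dimensional analogue, the minimal spanning acycle of the Delaunay complex. Their proof follows the acycle through insertions and deletions of single faces, and compares windows by chain maps between the intermediate complexes. We show that a counting identity makes both steps unnecessary.

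Section \ref{s:main} states the results, including the correction that \cite{SY} requires, and relates them to earlier work. Section \ref{s:prelim} collects the topological and probabilistic tools, and Section \ref{s:proofs} contains the proof. The faces centred outside the window are treated in Appendix \ref{s:app}.

\subsection{Model and main results}\label{s:main}
Throughout, $\phi:\R_+\to\R_+$ is strictly increasing and satisfies $\phi(t)\le Ct^p$ for some $p>0$ and all $t\geq 0$. In particular $\phi(0)=\phi(0+)=0$. The positive constants $c,C$ may depend on $d,\lambda,\phi$. Balls $B_r(x)$ are closed, and $B_r=B_r(0)$.

\subsubsection*{\bf Delaunay complex}
Let $\X\subset\R^d$ be finite and generic (see Section \ref{s:weighted}). A ball is \emph{empty} if its interior misses $\X$. The faces of the Delaunay complex $\cD(\X)$ are the sets $\sigma\subset\X$ that lie on the boundary of an empty ball; equivalently, the Voronoi cells of the points of $\sigma$ meet. We call the smallest such ball the \emph{ball of $\sigma$}. Its radius is the Alpha weight $w(\sigma)$, and its centre is the \emph{centre of $\sigma$}.

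\subsubsection*{\bf Minimal spanning acycles}
Fix a coefficient field. For $k\ge1$, a \emph{$k$-spanning acycle} is a set of $k$-faces whose boundaries form a basis of the image of the boundary map $\partial_k$. The notion goes back to Kalai \cite{Ka}, and for $k=1$ it gives the spanning trees. Let $\MSA_k$ be a $k$-spanning acycle of least total weight, and let $\MSA_0=\emptyset$.

\subsubsection*{\bf Poisson--Delaunay complexes}
We study the following statistics at $\X=\cP_n$:
\[
\bM_k(\X)=\sum_{\sigma\in\MSA_k}\phi(w(\sigma)),\qquad
\bF_k(\X)=\sum_{\dim\sigma=k}\phi(w(\sigma)),
\]
\[
\bB_k=\bF_k-\bM_k,\qquad \bL_k=\bM_k-\bB_{k-1}.
\]
For $\phi(t)=t$, the statistics $\bM_k,\bB_k,\bL_k$ are sums of death times, birth times and lifetimes. For a closed convex set $A\supset\X$, we write $\bM_k^A,\bF_k^A,\bB_k^A$ for the sums restricted to faces centred in $A$. None of these depends on the choice of $\MSA_k$ (Section \ref{s:msa}).

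\subsubsection*{\bf Weak stabilization and central limit theorem}
We say that random variables $H_n$ \emph{satisfy the CLT} if, for some $\sigma^2\in(0,\infty)$,
\[
n^{-1}\Var H_n\to\sigma^2\qquad\text{and}\qquad n^{-1/2}(H_n-\E H_n)\Rightarrow N(0,\sigma^2).
\]
Theorem 1.3 of \cite{SY} asserts this for $\bM_k(\cP_n)$ with $1\le k\le d$, for $\bB_k(\cP_n)$ with $1\le k<d$, and, when $\phi(t)=t$, for $\bL_k(\cP_n)$ with $1\le k<d$.

In this generality the assertion is false. Take $d=k=2$ and $\phi(t)=t$. With positive probability $\cP_n$ consists of three uniform points $x,y,z$. Then $\bM_2$ is their circumradius $|z-x||z-y|/(2h)$, where $h$ is the distance from $z$ to the line $xy$. Since $1/h$ is not integrable, $\E\bM_2(\cP_n)=\infty$ for every $n$. The gap lies in the moment estimate of \cite[Section 3.5]{SY}, which controls only the part of a Voronoi cell inside the window. This is why we introduce the restricted sums.

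Let $D_xH(\X)=H(\X\cup\{x\})-H(\X)$ be the add-one cost. Cubes are closed and axis-parallel, and $A\to\R^d$ means that the cube $A$ eventually contains every ball.

\begin{prop}\label{p:stab}
Let $1\le k\le d$, and for a cube $A$ let $H_A$ be one of $\bM_k^A,\bB_k^A,\bL_k$, evaluated at $\cP\cap A$. Almost surely, $D_0H_A$ has a finite limit $D_\infty$ as $A\to\R^d$. Moreover, $\sup_{A\ni0}\E(D_0H_A)^4<\infty$.
\end{prop}

\begin{theorem}\label{t:main}
Let $\gamma=d/(2d+2)$.
\begin{enumerate}
\item[(i)] For every $\phi$ as above, the CLT holds for $\bL_k(\cP_n)$ and $\bM_k^{W_n}(\cP_n)$, $1\le k\le d$, and for $\bB_k^{W_n}(\cP_n)$, $1\le k<d$. In particular, it holds for $\bM_1(\cP_n)=\bL_1(\cP_n)$.
\item[(ii)] If $\phi(t)=o(t^\gamma)$ as $t\to\infty$, then $\bM_k(\cP_n)$ and $\bB_{k-1}(\cP_n)$, $2\le k\le d$, satisfy the CLT, with the same limiting variances as their restricted versions.
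\item[(iii)] For every other $\phi$, none of the statistics in {\rm(ii)} satisfies the CLT.
\end{enumerate}
\end{theorem}

Thus we prove every true case of \cite[Theorem 1.3]{SY}, including the positivity of the variances, and part (i) repairs the other cases. Part (i) also covers $\bL_d$, and lifetime sums with a general $\phi$.

Several ingredients are known. Hiraoka and Shirai \cite[Theorem 1.1]{HS} wrote $\bL_k$ as an integrated Betti number, and Hiraoka and Tsunoda \cite{HT} used this to obtain a CLT for lifetimes in cubical complexes. In \cite{SY} this route is set aside as not reaching $\bM_k$. Our main observation is that it does, once the identity is read as a recursion in $k$. Weak stabilization of \v{C}ech Betti numbers is due to Yogeshwaran, Subag and Adler \cite{YSA}. We reprove it by linear algebra in the manner of \cite{HST}; see \cite{Ta} for a recent general framework. Grouping faces by their balls comes from Bauer and Edelsbrunner \cite{BE}, and selecting them by their centres from \cite{ENR}. The heavy tails of random circumradii are studied in \cite{LC}.

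\subsubsection*{\bf Discussion of proofs}
Part (i) takes three steps.
\begin{enumerate}
\item We have $\bM_k+\bM_{k-1}=\bF_{k-1}+\bL_k$, and $\bL_k$ is an integrated Betti number of the \v{C}ech complex. So only $\bF$ and $\bL$ need to be studied.
\item The add-one costs of both are controlled by the largest empty ball containing the origin. For $\bF$, stabilization is then immediate. For $\bL$ it holds because the \v{C}ech complex, unlike the Delaunay complex, increases with the window.
\item A non-zero add-one cost on a small isolated configuration makes the limiting variance positive.
\end{enumerate}
Parts (ii) and (iii) follow from a second moment estimate for the omitted faces. No result of \cite{SY} is used.

\section{Preliminaries}\label{s:prelim}

Sections \ref{s:weighted}--\ref{s:nerve} are deterministic, and \cite{EH} is a general reference for them. Section \ref{s:poisson} gives the CLT for stabilizing functionals in the form we need.

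\subsection{Weighted complexes}\label{s:weighted}
The letter $\tau$ always denotes a set of between $2$ and $d+1$ points. If $\tau$ is affinely independent, let $B(\tau)$ be the smallest ball with $\tau$ on its boundary, with centre $z(\tau)$ and radius $r(\tau)$. Call $\X$ \emph{generic} if all $\tau\subset\X$ are affinely independent and the numbers $r(\tau)$ are distinct continuity points of $\phi$. In that case the boundary of $B(\tau)$ contains no other point of $\X$.

Almost every finite configuration is generic. Indeed, $r(\tau)^2$ is a rational function that tends to infinity with any one vertex, so it is neither constant nor identical to another $r(\tau')^2$. By translation invariance, $\cP\cup\{0\}$ is almost surely generic.

\begin{lemma}\label{l:balls}
The ball of a face $\sigma$ with $\dim\sigma\geq1$ is $B(\tau)$ for some $\sigma\subset\tau\subset\X$. If $B(\tau)$ is empty, the number $f_k(\tau)\le2^{d+1}$ of $k$-faces with this ball depends only on $\tau$. Hence
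\begin{equation}\label{e:F}
\bF_k^A(\X)=\sum_{\tau\subset\X}f_k(\tau)\,\phi(r(\tau))\,\mathbf 1[B(\tau)\text{ is empty},\ z(\tau)\in A].
\end{equation}
\end{lemma}

\begin{proof}
The centre of $\sigma$ is the unique point that minimizes the distance to a vertex over a convex set, the intersection of the Voronoi cells. A local minimum of this problem is global. So adding or deleting points outside the ball of $\sigma$ does not change that ball. Delete all points except the set $\tau$ on its boundary. Then $B(\tau)$ is empty and no larger, so it is the ball of $\sigma$. Likewise, an empty $B(\tau)$ is the ball of $\sigma$ in $\cD(\X)$ if and only if it is the ball of $\sigma$ in $\cD(\tau)$.
\end{proof}

\subsection{Minimal spanning acycles}\label{s:msa}
Let $\cD_t$ be the subcomplex of faces of weight at most $t$. Then
\begin{equation}\label{e:greedy}
\#(\MSA_k\cap\cD_t)=\text{the rank of $\partial_k$ on $\cD_t$}\qquad(k\geq1).
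\end{equation}
Otherwise some $k$-face of $\cD_t$ would have a boundary whose expansion in the basis given by $\MSA_k$ involves a face of weight greater than $t$. Exchanging the two would give a lighter acycle. Faces of equal positive weight have the same ball, so \eqref{e:greedy} shows that our statistics do not depend on the choice of $\MSA_k$.

\subsection{Relation to \v{C}ech complexes}\label{s:nerve}
The nerve theorem says that the nerve of a finite family of compact convex sets is homotopy equivalent to their union \cite[Section III.2]{EH}. The \v{C}ech complex $\cC_t(\X)$ is the nerve of the balls $B_t(x)$, $x\in\X$. Intersecting each ball with its Voronoi cell preserves the union and gives the nerve $\cD_t$. Intersecting each ball with a closed convex set $A\supset\X$ preserves the nerve, because projection onto $A$ does not increase distances. Therefore
\begin{equation}\label{e:nerve}
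\cD_t(\X),\qquad\cC_t(\X),\qquad A\cap\bigcup_{x\in\X}B_t(x)
\end{equation}
have the same reduced Betti numbers $\beta_j(\X,t)$, $j\geq0$. These vanish for large $t$.

\subsection{Weak stabilization and central limit theorem for Poisson functionals}\label{s:poisson}
The next result is a version of \cite[Theorem 3.1]{PY}, with the positivity criterion of \cite{CT}. We include a proof because our functionals depend on the window. It combines Trinh's block argument \cite{Tr} with the Fock space isometry, which is also used for variance lower bounds in \cite{ST}.

\begin{theorem}\label{t:clt}
For cubes $A$, let $H_A=H(\cP\cap A,A)$ be square integrable, where $H$ is invariant under joint translations of its arguments. Suppose that $D_0H_A\to D_\infty$ almost surely as $A\to\R^d$, and that $\sup_{A\ni0}\E(D_0H_A)^4<\infty$. If $\BP(D_\infty\ne0)>0$, then $H_{W_n}$ satisfies the CLT.
\end{theorem}

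\begin{proof}
For a square integrable function $Z$ of $\cP$, the isometry \cite[Theorem 1.1]{LP} reads
\[
\E Z^2=\sum_{j\ge0}\frac{\lambda^j}{j!}\int(\E D_{x_1}\cdots D_{x_j}Z)^2\,dx_1\cdots dx_j .
\]
Define $\|Z\|_*^2$ by the same series with $(j+1)!$ in place of $j!$. Then $\|\cdot\|_*$ is a translation invariant norm, and
\begin{equation}\label{e:poincare}
\Var Z=\lambda\int\|D_xZ\|_*^2\,dx\le\lambda\int\E(D_xZ)^2\,dx .
\end{equation}
Put $\Delta_x=D_\infty(\cP-x)$. The hypotheses give $D_0H_A\to D_\infty$ in $L^2$. Since most of $W_n$ is far from its boundary,
\[
\eps_n:=n^{-1}\int_{W_n}\E(D_xH_{W_n}-\Delta_x)^2\,dx\to0 .
\]
By \eqref{e:poincare}, it follows that $n^{-1}\Var H_{W_n}\to\sigma^2:=\lambda\|D_\infty\|_*^2>0$.

Now fix $m$ and pack $W_n$ with translates $A_i$ of $W_m$, leaving volume $o(n)$ uncovered. The sum $S=\sum_iH_{A_i}$ has i.i.d.\ terms, so $n^{-1/2}(S-\E S)\Rightarrow N(0,m^{-1}\Var H_{W_m})$. Apply \eqref{e:poincare} to $H_{W_n}-S$, comparing both add-one costs with $\Delta_x$. This gives
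\[
\limsup_{n\to\infty}n^{-1}\Var(H_{W_n}-S)\le2\lambda\eps_m .
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Proofs}\label{s:proofs}

Section \ref{s:basic} contains two deterministic lemmas. They give Proposition \ref{p:stab} in Section \ref{s:stab}. Theorem \ref{t:main} is deduced in Section \ref{s:deduce}, with the positivity of the variances postponed to Section \ref{s:var}.

\subsection{Basic lemmas on weighted complexes}\label{s:basic}

\begin{lemma}\label{l:identity}
Let $A\supset\X$ be closed and convex, and let $1\le k\le d$. Then
\begin{equation}\label{e:L}
\bL_k(\X)=\int_0^\infty\beta_{k-1}(\X,t)\,d\phi(t)=\bM_k^A(\X)-\bB_{k-1}^A(\X),
\end{equation}
and consequently
\begin{equation}\label{e:alt}
\bM_k^A=\sum_{j=1}^k(-1)^{k-j}\big(\bL_j+\bF_{j-1}^A\big),\qquad\bB_k^A=\bF_k^A-\bM_k^A .
\end{equation}
If $B(\tau)$ is empty and $z(\tau)\notin\conv\tau$, then the number $m_k(\tau)$ of faces of $\MSA_k$ with ball $B(\tau)$ depends only on $\tau$.
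\end{lemma}

\begin{proof}
Let $N$ be the set of $(k-1)$-faces outside $\MSA_{k-1}$. By \eqref{e:greedy} and rank--nullity,
\[
\beta_{k-1}(\X,t)=\#(N\cap\cD_t)-\#(\MSA_k\cap\cD_t)-\mathbf 1[k=1].
\]
Subtracting the same identity for large $t$, where the left side is zero, gives
\begin{equation}\label{e:count}
\beta_{k-1}(\X,t)=\#\{\sigma\in\MSA_k:w(\sigma)>t\}-\#\{\sigma\in N:w(\sigma)>t\}.
\end{equation}
Integration against $d\phi$ gives the first equality in \eqref{e:L}.

The \v{C}ech complex changes only at radii of smallest enclosing balls, and these balls have the form $B(\tau)$ with $z(\tau)\in\conv\tau$. So if $z(\tau)\notin\conv\tau$, then \eqref{e:count} has no jump at $r(\tau)$. That is, $\MSA_k$ and $N$ contain equally many faces with ball $B(\tau)$. In particular the faces centred outside $A$ cancel in $\bM_k-\bB_{k-1}$, which is the second equality in \eqref{e:L}. We also get $m_k(\tau)=f_{k-1}(\tau)-m_{k-1}(\tau)$ with $m_0(\tau)=0$, which proves the last claim.

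Finally, \eqref{e:L} says that $\bM_k^A=\bL_k+\bF_{k-1}^A-\bM_{k-1}^A$. Since $\bM_0^A=0$, this gives \eqref{e:alt}.
\end{proof}

\begin{lemma}\label{l:local}
Let $\X\ne\emptyset$, let $\X\cup\{0\}$ be generic, and let $A\supset\X\cup\{0\}$ be closed and convex. Consider the balls that are empty for $\X$, are centred in $A$ and contain $0$. Suppose that their radii are at most $R$. Then
\begin{equation}\label{e:local}
D_0\bF_k^A(\X)=\sum_\tau\pm f_k(\tau)\phi(r(\tau)),\qquad
D_0\bL_k(\X)=\int_{[0,R)}D_0\beta_{k-1}(\X,t)\,d\phi(t).
\end{equation}
The sum runs over those $\tau\subset\X\cup\{0\}$ for which $B(\tau)$ is one of these balls, with the plus sign exactly when $0\in\tau$. Moreover, each $H\in\{\bF_k^A,\bL_k,\bM_k^A,\bB_k^A\}$ satisfies
\begin{equation}\label{e:bound}
|D_0H(\X)|\le C\phi(R)\big(1+\#(\X\cap B_{2R})\big)^{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula lists the terms of \eqref{e:F} that are created or destroyed by adding $0$. For the second, suppose that $y\in A\cap B_t$ is at distance greater than $t$ from $\X$. The largest empty ball centred at $y$ then contains $0$, so $t<R$. Thus for $t\ge R$, adding $0$ does not change the third space in \eqref{e:nerve}, and \eqref{e:L} gives the formula.

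Every $\tau$ in the sum lies in $B_{2R}$, and so does every new \v{C}ech simplex when $t<R$. Adding a simplex changes $\beta_{k-1}$ by at most one, and only if its dimension is $k-1$ or $k$. This proves \eqref{e:bound} for $\bF_k^A$ and $\bL_k$. The other two cases follow from \eqref{e:alt}.
\end{proof}

\subsection{Stabilization of Poisson--Delaunay complexes}\label{s:stab}

\begin{proof}[Proof of Proposition \ref{p:stab}]
\emph{Moments.} If $\cP\cap A=\emptyset$, the add-one costs vanish and we put $R_A=0$. Otherwise let $R_A\le\diam A$ be the least admissible $R$ in Lemma \ref{l:local} for $\X=\cP\cap A$.

Suppose that $R_A>s$. Shrinking one of the balls towards the origin gives an empty ball of radius $s$ centred in $A\cap B_s$. This ball contains $B_{s/2}(y)$ for some $y$ in a fixed $s/2$-net of $A\cap B_s$ with at most $5^d$ points. Since $s\le\diam A$, the set $A\cap B_{s/2}(y)$ has volume at least $cs^d$. Hence
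\[
\BP(R_A>s)\le5^de^{-cs^d},
\]
uniformly in $A$. By \eqref{e:bound} and the Cauchy--Schwarz inequality,
\[
\E(D_0H_A)^4\le C\sum_{s=1}^\infty\phi(s)^4\,\BP(R_A>s-1)^{1/2}\Big(\E\big(1+\#(\cP\cap B_{2s})\big)^{8(d+1)}\Big)^{1/2}\le C .
\]

\emph{Convergence.} Let $R$ be the supremum of the radii of the balls that contain $0$ and are empty for $\cP$. The same tail bound shows that $R<\infty$ almost surely. Once $A\supset B_{3R}$, the sets $\cP$ and $\cP\cap A$ have the same empty balls containing $0$. Indeed, such a ball lies in $A$ if its radius is at most $3R/2$, and a larger one could be shrunk to radius $3R/2$, contradicting the definition of $R$.

By \eqref{e:local}, each $D_0\bF_j^A$ is therefore eventually constant. By \eqref{e:alt}, \eqref{e:local} and bounded convergence, it remains to show that $D_0\beta_j(\cP\cap A,t)$ is eventually constant for each $j$ and $t$.

We compute $\beta_j$ in the augmented \v{C}ech complex, as the number of $j$-simplices minus the ranks of $\partial_j$ and $\partial_{j+1}$. Once $A\supset B_{2t}$, the simplices containing $0$ form a finite set that does not depend on $A$. Let $S$ be the span of the boundaries of those of dimension $i$, and let $V_A$ be the image of $\partial_i$ on $\cC_t(\cP\cap A)$. Adding $0$ raises the rank of $\partial_i$ by
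\[
\dim(S+V_A)-\dim V_A=\dim S-\dim(S\cap V_A).
\]
Now $V_A\subset V_{\R^d}$, and a basis of $S\cap V_{\R^d}$ consists of the boundaries of finitely many finite chains. So $S\cap V_A=S\cap V_{\R^d}$ as soon as $A$ contains the vertices of these chains.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:deduce}
The functionals in Proposition \ref{p:stab} are translation invariant. They are square integrable, by \eqref{e:L} and because a face centred in $A$ has weight at most $\diam A$. So part (i) follows from Theorem \ref{t:clt}, Proposition \ref{p:stab} and Proposition \ref{p:var} below. Parts (ii) and (iii) are derived from it in Appendix \ref{s:app}. \qed

\subsection{Proof of variance lower bound}\label{s:var}
We first show that points close to an edge of the convex hull force a heavy face into the acycle.

\begin{lemma}\label{l:sliver}
Let $\#\X\geq d+1$, and let $e$ be an edge of $\conv\X$ with midpoint $\bar x$ and length $2u$. Suppose that $\conv(\X\cap B_{u/2}(\bar x))$ meets $B_h(\bar x)$. Then for $2\le k\le d$, some face of $\MSA_k$ contains $e$ and has weight at least $3u^2/(8h)$.
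\end{lemma}

\begin{proof}
The Delaunay complex triangulates $\conv\X$, so $e$ lies in a $k$-face. The boundary of this face involves a $(k-1)$-face containing $e$. Since $\MSA_k$ spans, one of its faces contains $e$, and that face has weight at least $w(e)$.

Let $B_\rho(z)$ be the ball of $e$, so that $|\bar x-z|^2=\rho^2-u^2$. For $y\in\X\cap B_{u/2}(\bar x)$, expanding $|y-z|^2\ge\rho^2$ around $\bar x$ gives $\langle y-\bar x,\bar x-z\rangle\ge3u^2/8$. This inequality extends to convex combinations of such $y$. Hence $h\rho\ge3u^2/8$.
\end{proof}

\begin{prop}\label{p:var}
Each statistic in Theorem \ref{t:main}{\rm(i)} has $\BP(D_\infty\ne0)>0$.
\end{prop}

\begin{proof}
Let $\X_0$ be a finite set with $0$ in the interior of its convex hull. Let $\X$ range over small perturbations of $\X_0$ with $\X\cup\{0\}$ generic, so that $B_\delta\subset\conv\X\subset B_b$ for fixed $\delta,b>0$. If an empty ball with centre $y$ contains $0$, then $|y|\le|y-x|$ for all $x\in\X$. This gives $2\delta|y|\le\max_x2\langle y,x\rangle\le b^2$. So its radius is at most $R:=b+b^2/(2\delta)$.

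With positive probability, $\cP\cap B_{3R}$ is such a set $\X$. On this event $\cP$ and $\X$ have the same empty balls containing $0$, and for $t<R$ no \v{C}ech simplex joins $\X\cup\{0\}$ to the rest of $\cP$. By \eqref{e:local} and \eqref{e:alt}, we then have $D_\infty=D_0H(\X)$, where $H$ is the unrestricted statistic. It therefore suffices to find $\X_0$ such that $D_0H(\X)\ne0$ for all small perturbations.

\emph{The case $H=\bL_1=\bM_1$.} As is usual for spanning trees, we surround the origin by a dense shell. Let $\X_0$ be a fine net of the unit sphere, so that $\cC_{1/4}(\X)$ is connected. For $t\le1/4$ the origin is isolated, so $D_0\beta_0=1$. For $t>1/4$ we have $\beta_0(\X,t)=0$, so $D_0\beta_0\ge0$. Thus $D_0\bL_1>0$ by \eqref{e:L}.

\emph{The case $H=\bL_k$, $2\le k\le d$.} Let $\X_0$ be the vertex set of a regular $d$-simplex inscribed in the unit sphere, which is also the core of the configuration in \cite{SY}. For $t$ in some interval, $\cC_t(\X)$ is the $(k-1)$-skeleton of the simplex. Hence $\bL_k(\X)>0$.

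The smallest ball enclosing $j\ge2$ points of $\X_0$ is centred at their barycentre $g$, where $|g|^2<1/j\le1/2$. Its radius is $(1-|g|^2)^{1/2}>2^{-1/2}$, so it contains $0$ in its interior. This persists under perturbation. Therefore $\cC_t(\X\cup\{0\})$ is a subgraph of a star for $t<0.6$, and a cone with apex $0$ for $t\ge0.6$. Hence $\bL_k(\X\cup\{0\})=0$.

\emph{The cases $H=\bM_k$ and $H=\bB_{k-1}$, $2\le k\le d$.} Let $\X_0$ be the vertex set of a regular $d$-simplex of side $2u<1$. Place it so that $0$ is an interior point within distance $u^2/4$ of the midpoint of an edge. All weights in $\cD(\X)$ are at most $2u$, and $\cC_{2u}(\X\cup\{0\})$ is a full simplex. So $\bM_k(\X)$, $\bB_{k-1}(\X)$ and $\bL_k(\X\cup\{0\})$ are at most $C\phi(2u)$. On the other hand, $\bM_k(\X\cup\{0\})\ge\phi(1)$ by Lemma \ref{l:sliver}. Since $\bB_{k-1}=\bM_k-\bL_k$, both add-one costs are at least $\phi(1)-C\phi(2u)$. This is positive for small $u$.
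\end{proof}

\appendix
\section{Some boundary computations}\label{s:app}

Translate the window to $W=[0,\ell]^d$, where $\ell^d=n$, and fix $2\le k\le d$. Call a set $\tau$ in the interior of $W$ \emph{outer} if $z(\tau)\notin W$. By Lemma \ref{l:identity}, both $\bM_k-\bM_k^W$ and $\bB_{k-1}-\bB_{k-1}^W$ equal
\begin{equation}\label{e:G}
G(\X)=\sum_{\tau\subset\X\text{ outer}}m_k(\tau)\,\phi(r(\tau))\,\mathbf 1[B(\tau)\text{ is empty}],\qquad0\le m_k(\tau)\le2^{d+1}.
\end{equation}

We sort the terms by the bounding box of $B(\tau)\cap W$; see \cite{HH} for a related use of boxes. A \emph{shape} is a vector $b\in\{\ell,\ell/2,\ell/4,\dots\}^d$, and its \emph{size} is $a=\max_ib_i$. The \emph{tiles} of shape $b$ are the boxes with sides $b_1,\dots,b_d$ in the grid subdivision of $W$. We write $3T$ for the concentric box with three times the sides of $T$. Sums over $a$ run through $\ell,\ell/2,\dots$.

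\begin{lemma}\label{l:tiles}
Each outer $\tau$ can be assigned a tile $T$, depending only on $\tau$ and $W$, such that $B(\tau)\cap W\subset3T$ and the following hold.
\begin{enumerate}
\item[(a)] For each shape of size $a$, at most $C(\ell/a)^{d-1}$ tiles are used.
\item[(b)] Let $0<q<1/2$. Let $Z_{T,q}$ be the sum of $r(\tau)^q$ over the $\tau\subset\cP_n$ that are assigned to $T$ and have $B(\tau)$ empty. Then
\[
\sum_{b\text{ of size }a}\ \max_{T\text{ of shape }b}\|Z_{T,q}\|_2\le C_q\min(a^d,a^{q(d+1)}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=B(\tau)\cap W$, and let $s_i$ be its width in the $i$th coordinate. Let $z'$ be the point of $W$ nearest to $z=z(\tau)$. Choose $b$ with $b_i/2<s_i\le b_i$, and assign to $\tau$ a tile $T$ of shape $b$ containing $z'$. Since $z'\in K$, we have $K\subset3T$.

A point of $K$ stays in $K$ when any coordinate is replaced by that of $z'$. So $K$ contains axis-parallel segments through $z'$ of lengths $s_1,\dots,s_d$. Taking their convex hull gives
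\begin{equation}\label{e:vol}
|K|\ge s_1\cdots s_d/d!\ge cv,\qquad v:=b_1\cdots b_d .
\end{equation}

(a) For $y\in W$ we have $|y-z|^2\ge|y-z'|^2+|z'-z|^2$. Hence $K\subset B_\rho(z')$, where $\rho^2=r(\tau)^2-|z'-z|^2$. Suppose that $K$ meets neither facet of $W$ normal to direction $i$. Then $z_i=z_i'$, and $s_i=2\rho$ is the largest width, so $b_i=a$. As $z\notin W$, there are at most $d-1$ such directions. In every other direction $3T$ meets a facet, which leaves at most four positions for $T$.

(b) By symmetry we may assume $a=b_1\ge\dots\ge b_d$. Let $x_0,\dots,x_d$ be independent and uniform in $3T$. Their circumcentre $y$ solves $2\langle x_i-x_0,y-x_0\rangle=|x_i-x_0|^2$. Rescale $3T$ to the unit cube, and let $U$ be the matrix of the rescaled vectors $x_i-x_0$. By Cramer's rule, the circumradius is at most $Ca^2/(b_d|\det U|)$.

The number $|\det U|$ is the product of the distances from each rescaled point to the affine hull of its predecessors. Given the predecessors, each distance has a bounded moment of order $-2q$, because $2q<1$. Also, deleting points from $\tau$ does not increase $r(\tau)$. Therefore
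\[
\int_{(3T)^j}r(\tau)^{2q}\,d\tau\le C_qv^j(a^2/b_d)^{2q},\qquad2\le j\le d+1 .
\]

The sum $Z_{T,q}$ has at most $\#(\cP\cap3T)^{d+1}$ terms. We apply the Cauchy--Schwarz inequality and then Mecke's formula \cite[Section 2]{LP}, which states that
\[
\E\sum_{\tau\subset\cP,\ \#\tau=j}g(\tau,\cP)=\frac{\lambda^j}{j!}\int\E g(\tau,\cP\cup\tau)\,d\tau\qquad(g\ge0).
\]
By \eqref{e:vol}, the ball $B(\tau)$ is empty with probability at most $e^{-cv}$, independently of the points outside $K$. Hence
\[
\E Z_{T,q}^2\le C_q(a^2/b_d)^{2q}\sum_{j=2}^{d+1}v^j(1+v)^{d+1}e^{-cv}.
\]
Since $a^2/b_d=a^{d+1}v^{-1}\prod_{1<i<d}(b_i/a)$, it follows that
\[
\|Z_{T,q}\|_2\le C_q\,a^{q(d+1)}\,v^{1-q}e^{-cv}\prod_{1<i<d}(b_i/a)^q .
\]
Sum first over $b_d$. Then $v$ runs through a geometric sequence bounded by $a^d$, so the sum of $v^{1-q}e^{-cv}$ is at most $C\min(1,a^{d(1-q)})$. The remaining sums are geometric series.
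\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(ii)}]
By part (i), it suffices to show that $\Var G(\cP_n)=o(n)$. Put $q=\min(p,1/7)$, so that $q(d+1)<(d-1)/2$. For every $\eta>0$ there is $C_\eta$ with $\phi(t)\le\eta t^\gamma+C_\eta t^q$ for all $t$. So the part $G_T$ of \eqref{e:G} assigned to $T$ satisfies
\[
0\le G_T\le2^{d+1}(\eta Z_{T,\gamma}+C_\eta Z_{T,q}).
\]
By Lemma \ref{l:tiles}, the series $G=\sum_TG_T$ converges absolutely in $L^2$. Each $G_T$ depends only on $\cP\cap3T$, so it is correlated with at most $5^d$ terms of the same shape. We add the standard deviations over shapes and use $\gamma(d+1)=d/2$:
\begin{align*}
(\Var G)^{1/2}&\le\sum_a(\ell/a)^{(d-1)/2}\Big(C\eta\,a^{d/2}+C_\eta\min(a^d,a^{q(d+1)})\Big)\\
&\le C\eta\,\ell^{d/2}+C_\eta\,\ell^{(d-1)/2}.
\end{align*}
Since $\ell^{d/2}=\sqrt n$ and $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(iii)}]
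Suppose that $\bM_k(\cP_n)$ or $\bB_{k-1}(\cP_n)$ satisfies the CLT. By part (i), $G(\cP_n)$ is then a difference of two asymptotically normal sequences. Writing $\mu_n$ for its mean, we get
\begin{equation}\label{e:tail}
\limsup_{n\to\infty}\BP\big(|G(\cP_n)-\mu_n|\ge s\sqrt n\big)\le4e^{-cs^2}\qquad(s>0).
\end{equation}
We contradict this by inserting a heavy face.

The ratio $\phi(t)/t^\gamma$ does not tend to zero, so there are arbitrarily large $t$ with
\begin{equation}\label{e:record}
\phi(r)/r^\gamma\le C\phi(t)/t^\gamma\qquad\text{for }1\le r\le t .
\end{equation}
If the ratio is bounded on $[1,\infty)$, take $t$ where it is near its upper limit. Otherwise take $t$ where it is near its supremum over a long interval $[1,t']$. In particular $\phi(t)\ge ct^\gamma$. Fix a small $\eps>0$, let $t\to\infty$ through these values, and put
\[
n=\lceil(\eps t)^{2\gamma}\rceil,\qquad h=\ell^2/(100t),\qquad\Sigma=[0,\ell]^{d-1}\times[0,h].
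\]
Then $|\Sigma|\to\eps/100$, $h=o(\ell)$ and $\ell=o(t)$. The constants below do not depend on $\eps$.

Call the last coordinate the height. Independently of $\cP$, choose $\Y=(x_1,x_2,y_1,\dots,y_d)$ uniformly in $\Sigma^{d+2}$, subject to three conditions:
\begin{itemize}
\item the first coordinates of $x_1$ and $x_2$ differ by more than $\ell/2$;
\item the $x_i$ have height less than $h/10$, and the $y_i$ have height greater than $h/2$;
\item after projection to height zero, the $y_i$ lie within $\ell/10$ of $(x_1+x_2)/2$ and contain it in their convex hull.
\end{itemize}
By scaling, these conditions select a fixed positive fraction of $\Sigma^{d+2}$. Considering the event that $\Sigma$ contains exactly $d+2$ Poisson points, we obtain for every measurable set $\mathcal A$ of configurations
\begin{equation}\label{e:insert}
\BP(\cP_n\in\mathcal A)\ge c\,\eps^{d+2}\,\BP(\cP\cap\Sigma=\emptyset,\ \cP_n\cup\Y\in\mathcal A).
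\end{equation}

\emph{The gain.} Suppose that $\cP\cap\Sigma=\emptyset$. The affine function of the first coordinate that interpolates the heights of $x_1,x_2$ is less than $h/2$ on $W$. All other points lie above its graph, so $[x_1,x_2]$ is an edge of $\conv(\cP_n\cup\Y)$. Lemma \ref{l:sliver} applies with $u>\ell/4$. It gives a face of $\MSA_k$ that contains this edge and has weight at least $t>\diam W$. Thus inserting $\Y$ creates a term of size at least $\phi(t)$ in \eqref{e:G}.

\emph{The loss.} The insertion destroys only the terms whose ball contains a point of $\Y$. Let $Z$ be the sum of $r(\tau)^\gamma$ over these terms. A point lies in $3T$ for at most $4^d$ tiles of each shape, so Lemma \ref{l:tiles}(b) gives
\[
\E Z\le C\sum_aa^{d/2}\le C(\eps t)^\gamma .
\]
Hence $Z\le C(\eps t)^\gamma$ with probability at least $5/6$. For small $\eps$, all these radii are then at most $t$. By \eqref{e:record}, the destroyed terms with $r(\tau)\ge1$ then sum to at most $C\eps^\gamma\phi(t)\le\phi(t)/4$. The destroyed terms with $r(\tau)<1$ involve only points within distance $2$ of $\Y$, so their sum has bounded mean. For large $t$ it is at most $\phi(t)/4$ with probability at least $5/6$.

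For small $\eps$ and large $t$, it follows that with probability at least $1/2$,
\[
\cP\cap\Sigma=\emptyset\qquad\text{and}\qquad G(\cP_n\cup\Y)-G(\cP_n)\ge\phi(t)/2 .
\]
On this event one of $\cP_n$ and $\cP_n\cup\Y$ lies in $\mathcal A=\{|G-\mu_n|\ge\phi(t)/4\}$. So \eqref{e:insert} gives $\BP(\cP_n\in\mathcal A)\ge c\eps^{d+2}$. Since $\phi(t)\ge c\eps^{-\gamma}\sqrt n$, the bound \eqref{e:tail} now yields $c\eps^{d+2}\le4\exp(-c\eps^{-2\gamma})$. This is false for small $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} K.~S. Alexander. The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees. \emph{Ann. Appl. Probab.} 6 (1996), 466--494.

\bibitem{BE} U.~Bauer and H.~Edelsbrunner. The Morse theory of \v{C}ech and Delaunay complexes. \emph{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.

\bibitem{CT} V.~H. Can and K.~D. Trinh. Random connection models in the thermodynamic regime: central limit theorems for add-one cost stabilizing functionals. \emph{Electron. J. Probab.} 27 (2022), 1--40.

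\bibitem{EH} H.~Edelsbrunner and J.~L. Harer. \emph{Computational Topology: An Introduction}. American Mathematical Society, 2010.

\bibitem{ENR} H.~Edelsbrunner, A.~Nikitenko and M.~Reitzner. Expected sizes of Poisson--Delaunay mosaics and their discrete Morse functions. arXiv:1607.05915.

\bibitem{HH} S.~Har-Peled and E.~Harb. Revisiting random points: combinatorial complexity and algorithms. arXiv:2208.03829.

\bibitem{HS} Y.~Hiraoka and T.~Shirai. Minimum spanning acycle and lifetime of persistent homology in the Linial--Meshulam process. \emph{Random Structures Algorithms} 51 (2017), 315--340.

\bibitem{HST} Y.~Hiraoka, T.~Shirai and K.~D. Trinh. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.} 28 (2018), 2740--2780.

\bibitem{HT} Y.~Hiraoka and K.~Tsunoda. Limit theorems for random cubical homology. \emph{Discrete Comput. Geom.} 60 (2018), 665--687.

\bibitem{Ka} G.~Kalai. Enumeration of $\mathbb Q$-acyclic simplicial complexes. \emph{Israel J. Math.} 45 (1983), 337--351.

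\bibitem{KL} H.~Kesten and S.~Lee. The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} 6 (1996), 495--527.

\bibitem{LP} G.~Last and M.~D. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150 (2011), 663--690.

\bibitem{LC} G.~Le Ca\"er. Circumspheres of sets of $n+1$ random points in the $d$-dimensional Euclidean unit ball. arXiv:1803.08484.

\bibitem{PY} M.~D. Penrose and J.~E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.

\bibitem{ST} M.~Schulte and V.~Trapp. Lower bounds for variances of Poisson functionals. arXiv:2212.11896.

\bibitem{SY} P.~Skraba and D.~Yogeshwaran. Central limit theorem for Euclidean minimal spanning acycles. arXiv:2205.12348; \emph{J. Topol. Anal.}, doi:10.1142/S1793525323500590. Our numbering and comments refer to the arXiv version.

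\bibitem{Ta} S.~Tada. Central limit theorems for persistent Betti numbers. arXiv:2609.06510.

\bibitem{Tr} K.~D. Trinh. On central limit theorems in stochastic geometry for add-one cost stabilizing functionals. \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{YSA} D.~Yogeshwaran, E.~Subag and R.~J. Adler. Random geometric complexes in the thermodynamic regime. \emph{Probab. Theory Related Fields} 167 (2017), 107--142.

\end{thebibliography}

\end{document}
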